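\documentclass[preprint,12pt,3p]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{proposition}{\em Proposition}
\newtheorem{theorem}{\em Theorem}
\newtheorem{conjecture}{\em Conjecture}
\newtheorem{definition}{\em Definition}
\newtheorem{lemma}{\em Lemma}
\newtheorem{corollary}{\em Corollary}
\newtheorem{remark}{\em Remark}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ZZ}{\mathcal{Z}}

\begin{document}

\begin{frontmatter}

\title{Normal $6$-edge-colorings of cubic graphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An edge-coloring of a cubic graph is normal if every edge, together with the edges adjacent to it, carries either three or five colors. The least number of colors in such a coloring of $G$ is denoted by $\chi'_N(G)$. Mazzuoccolo and Mkrtchyan proved that $\chi'_N(G)\leq 7$ for all simple cubic graphs, and \v{S}\'amal conjectured that $\chi'_N(G)\leq 6$ for the bridgeless ones. We prove that $\chi'_N(G)\leq 6$ for every cubic graph of girth at least $24$, with or without bridges. No lower bound on the girth allows six to be replaced by five, even for bridgeless graphs, and the statement is false for girth $4$. We also obtain the bound six for cyclically $20$-edge-connected cubic graphs. \v{S}\'amal's conjecture in full remains open. The proof alters a perfect matching along a few paths of length three, which then act as sinks for a $\mathbb{Z}_2^2$-flow, and it routes this flow with the help of a matroid version of Haxell's theorem.
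\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Normal edge-colorings were introduced by Jaeger \cite{Jaeger1985} as a way of restating his Petersen Coloring Conjecture, which amounts to saying that five colors suffice for every bridgeless cubic graph. That conjecture was refuted in 2026 (see \cite{Putman,GJMMMU}). On the positive side, Mazzuoccolo and Mkrtchyan \cite{MM} proved that seven colors suffice for every simple cubic graph, and they gave graphs with bridges for which seven are needed. What is left to understand is when the seventh color can be saved. So far this has been done for special classes of bridgeless graphs.

In this paper we show that the seventh color can always be saved in the absence of short cycles: \emph{every cubic graph of girth at least $24$ has a normal $6$-edge-coloring} (Theorem \ref{thm:main}). No assumption is made on connectivity or on oddness, and six colors are needed for graphs of arbitrarily large girth. Section \ref{sec:aux} contains a selection lemma for matroids and a lemma on small edge-cuts in graphs of large girth. In Section \ref{sec:main} we combine them with a criterion for normal $6$-edge-colorability. In the Appendix we show that the hypothesis can be weakened neither to girth $4$ nor to large odd girth.

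We now fix the terminology. Graphs are finite and simple. For a cubic graph $G$ and a set $Z\subseteq V(G)$, we write $d(Z)$ for the number of edges with exactly one end in $Z$. For disjoint sets $Z$ and $Z'$, we write $e(Z,Z')$ for the number of edges between them. A cubic graph is \emph{cyclically $k$-edge-connected} if the removal of fewer than $k$ edges never leaves two components that contain cycles. Edge-colorings are proper, and $S_c(v)$ is the set of colors that an edge-coloring $c$ uses at the vertex $v$.

\begin{definition}
Let $c$ be an edge-coloring of a cubic graph $G$. An edge $uv$ is {\bf poor} if $|S_c(u)\cup S_c(v)|=3$, and {\bf rich} if $|S_c(u)\cup S_c(v)|=5$. The coloring is {\bf normal} if it has only poor and rich edges. The least number of colors in a normal edge-coloring of $G$ is $\chi'_N(G)$.
\end{definition}

A \emph{Petersen coloring} of $G$ is a map from $E(G)$ to the edge-set of the Petersen graph $P_{10}$ that sends the three edges at each vertex of $G$ onto the three edges at some vertex of $P_{10}$.

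\begin{proposition}[Jaeger \cite{Jaeger1985}]\label{prop:Jaeger}
A cubic graph $G$ has a Petersen coloring if and only if $\chi'_N(G)\leq 5$.
\end{proposition}

\begin{theorem}[Mazzuoccolo and Mkrtchyan \cite{MM}]\label{thm:seven}
Every simple cubic graph $G$ satisfies $\chi'_N(G)\leq 7$.
\end{theorem}

In view of the counterexamples to Jaeger's conjecture, the following statement would be optimal. It is recorded in \cite{Mkrt}, and discussed in \cite{MM6,GJMMMU}.

\begin{conjecture}[\v{S}\'amal]\label{conj:six}
Every bridgeless cubic graph $G$ satisfies $\chi'_N(G)\leq 6$.
\end{conjecture}

Conjecture \ref{conj:six} was verified in \cite{MM6} for claw-free graphs, permutation snarks and tree-like snarks. Fabrici, Lu\v{z}ar, Sot\'ak and \v{S}vecov\'a \cite{FLSS} verified it for graphs with a $2$-factor having at most two odd cycles. Colorings in which a large proportion of the edges are poor or rich were obtained in \cite{MM6,JinKang}. As far as we know, no bound below seven was available for graphs of large girth. Such graphs need not be $3$-edge-colorable, even when they are cyclically $5$-edge-connected \cite{Kochol}.

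The work closest to ours is \cite{MM6,Mkrt,FLSS}, where six colors are obtained by merging two values of a nowhere-zero $\mathbb{Z}_2^3$-flow. In particular, we build on the \emph{non-conflicting flows} of \cite{Mkrt}, an approach which is attributed there to Mazzuoccolo. We first show that such flows exist in all cyclically $20$-edge-connected cubic graphs (Theorem \ref{thm:cyclic}). They cannot exist in a graph with a bridge, and they are missing in infinitely many bridgeless graphs as well \cite{Mkrt}. To get past small edge-cuts, we allow the matching that carries the flow to miss some vertices.

Our results do not settle Conjecture \ref{conj:six} for all graphs of girth less than $24$, and we do not claim that $24$ is the least possible constant.

\section{Some Auxiliary Results}
\label{sec:aux}

We will use two known theorems.

\begin{theorem}[Petersen \cite{Petersen}]\label{thm:Petersen}
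A cubic graph with at most two bridges has a perfect matching.
\end{theorem}

\begin{theorem}[Alon, Hoory and Linial \cite{AHL}]\label{thm:Moore}
A graph of average degree $\bar d\geq 2$ and girth at least $2r$ has at least $2\sum_{i=0}^{r-1}(\bar d-1)^i$ vertices.
\end{theorem}

Cubic graphs of girth at least $g$ exist for every $g$ \cite{ErdosSachs}. A component of the bipartite double cover of such a graph is a connected bridgeless cubic graph of girth at least $g$. Fix one such graph $D_g$ and an edge $ab$ of it. To join two vertices $u$ and $v$ by a {\bf $g$-link} means to add a new copy of $D_g-ab$ together with the edges $ua$ and $bv$.

\begin{remark}\label{rem:link}
Every cycle that uses an edge of a $g$-link has length at least $g$. If $u$ and $v$ are also joined by a path outside the link, then no edge of the link is a bridge.
\end{remark}

The next lemma follows from the theorem of Aharoni and Berger on the intersection of a matroid and a simplicial complex \cite{AB}. For completeness we give a direct proof, which adapts the alternating tree argument of Haxell \cite{Haxell}. A set of vertices is \emph{stable} if no two of them are adjacent.

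\begin{lemma}\label{lem:matroid}
Consider a matroid on a set $E$, with rank function $r$ and closure operator $\cl$. Let $\Gamma$ be a graph on the vertex set $E$ with all degrees at most $\Delta$, where $\Delta\geq1$. If
\[|E\setminus \cl(A)|\geq 2\Delta\,(r(E)-r(A))\qquad\text{for every }A\subseteq E,\]
then some base of the matroid is stable in $\Gamma$.
\end{lemma}

\begin{proof}
Call a set admissible if it is independent in the matroid and stable in $\Gamma$. Suppose that the largest admissible sets have size $m<r(E)$. Given an admissible set $I$ of size $m$ and elements $z_1,\dots,z_t$, where $t\geq0$, let $Y_j$ be the set of neighbors of $z_j$ in $I$, and put $I_j=I\setminus(Y_1\cup\dots\cup Y_j)$ and $I_0=I$. We call $(I;z_1,\dots,z_t)$ a chain if, for every $j$,
\begin{itemize}
\item $z_j\notin\cl(I_{j-1})$,
\item $z_j$ has no neighbor in $\bigcup_{i<j}(Y_i\cup\{z_i\})$,
\item $Y_j\neq\emptyset$ if $j<t$.
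\end{itemize}
The sets $Y_j$ of a chain are disjoint, so there are finitely many chains. Choose one for which $(|Y_1|,\dots,|Y_t|,\infty)$ is lexicographically smallest.

\medskip
Case 1: no $Y_j$ is empty. This includes the case $t=0$. Put $s=\sum_j|Y_j|\geq t$. At most $\Delta(s+t)\leq2\Delta s$ elements have a neighbor in $\bigcup_{j}(Y_j\cup\{z_j\})$. Since $r(E)-r(I_t)\geq s+1$, at least $2\Delta(s+1)$ elements lie outside $\cl(I_t)$. Hence some element can be appended to the chain, and this gives a smaller chain.

\medskip
Case 2: $Y_t=\emptyset$. The element $z_t$ is not in $I_{t-1}$. It is not in $Y_i$ for $i<t$ either, since it is not adjacent to $z_i$. So $I+z_t$ is a stable set of size $m+1$, and therefore it contains a unique circuit $C$, with $z_t\in C$. As $z_t\notin\cl(I_{t-1})$, this circuit meets some $Y_j$ with $j<t$. Take the least such $j$ and an element $w\in C\cap Y_j$. The set $I'=I-w+z_t$ is admissible. The sets of neighbors of $z_1,\dots,z_j$ in $I'$ are $Y_1,\dots,Y_{j-1},Y_j-w$. For $i<j$ we have $w\in C\subseteq I_i+z_t$, so $\cl(I_i-w+z_t)=\cl(I_i)$. Thus $(I';z_1,\dots,z_j)$ is a smaller chain.

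\medskip
Both cases contradict the choice of the chain.
\end{proof}

Throughout, $x$ and $y$ are generators of $\mathbb{Z}_2^2$, and vector spaces are finite-dimensional over the field with two elements.

\begin{lemma}\label{lem:twosets}
Let $N$ be a matching of a cubic graph $G$, let $E_x,E_y\subseteq N$, and assign to each $e\in N$ a vector $\phi_e$ of a vector space $L$. Suppose that, for every subspace $W$ of $L$, each of $E_x$ and $E_y$ contains at least $10\dim(L/W)$ edges $e$ with $\phi_e\notin W$. Then for all $\lambda_x,\lambda_y\in L$ there are disjoint sets $J_x\subseteq E_x$ and $J_y\subseteq E_y$ such that
\[\sum_{e\in J_x}\phi_e=\lambda_x,\qquad \sum_{e\in J_y}\phi_e=\lambda_y,\]
and no edge of $G$ joins an end of an edge of $J_x$ to an end of an edge of $J_y$.
\end{lemma}

\begin{proof}
Let $E=(E_x\times\{x\})\cup(E_y\times\{y\})$. Consider the matroid on $E$ in which $(e,x)$ is represented by $(\phi_e,0)\in L\oplus L$ and $(e,y)$ by $(0,\phi_e)$. By the hypothesis, these vectors span $L\oplus L$. The span of any $A\subseteq E$ has the form $W_x\oplus W_y$, so
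\[|E\setminus\cl(A)|\geq10\dim(L/W_x)+10\dim(L/W_y)=10\,(r(E)-r(A)).\]
In $\Gamma$, join $(e,x)$ to $(f,y)$ if $e=f$ or if an edge of $G$ joins an end of $e$ to an end of $f$. All degrees of $\Gamma$ are at most $5$, so Lemma \ref{lem:matroid} gives a stable base. Expanding $(\lambda_x,\lambda_y)$ in this base gives $J_x$ and $J_y$.
\end{proof}

Our last auxiliary result finds, behind any small edge-cut, a large region that is hard to cut further. For a set $R$ of vertices of a cubic graph, let $R^\circ$ be the set of vertices of $R$ whose three neighbors all lie in $R$.

\begin{lemma}\label{lem:core}
Let $G$ be a cubic graph of girth at least $24$, and let $S\subseteq V(G)$ satisfy $|S|\geq24$ and $d(S)\leq19$. Then there is a set $R\subseteq S$ with the following properties, where a {\bf long path} is a path with $20$ vertices, all of them in $R^\circ$.
\begin{enumerate}[(a)]
\item $|R|>7750$ and $|R\setminus R^\circ|\leq41$.
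\item If $R$ is the disjoint union of $Z$ and $Z'$, the set $Z'$ contains a long path, and $e(Z,Z')\leq21$, then $Z$ contains no long path and $e(Z,Z')\geq|Z\cap R^\circ|-4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define the excess of a set $Z\subseteq V(G)$ by
\[\ex(Z)=2|E(G[Z])|-2|Z|=|Z|-d(Z).\]
It is always even. If $Z\neq\emptyset$ and $\ex(Z)\geq0$, then Theorem \ref{thm:Moore} gives
\begin{equation}\label{eq:moore}
|Z|\geq f\Big(1+\frac{\ex(Z)}{|Z|}\Big),\qquad\text{where } f(\rho)=2\sum_{i=0}^{11}\rho^i.
\end{equation}
We have $\ex(S)\geq5$, and hence $\ex(S)\geq6$. Let $R$ be an inclusion-minimal subset of $S$ with $d(R)\leq41$ and $\ex(R)\geq6$.

Put $\rho=1+\ex(R)/|R|=2-d(R)/|R|$. Since $|R|=\ex(R)+d(R)$, we have $\rho\geq1+6/47>1.127$. Using the inequalities $|R|\geq f(\rho)$ and $\rho\geq2-41/|R|$ alternately, we obtain the columns of the following table from left to right.
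\begin{center}
\begin{tabular}{c|ccccc}
$\rho>$ & $1.127$ & $1.18$ & $1.4$ & $1.85$ & $1.989$\\ \hline
$|R|>$ & $50$ & $69$ & $278$ & $3779$ & $7750$
\end{tabular}
\end{center}
As $|R\setminus R^\circ|\leq d(R)$, this proves (a).

Deleting between one and four vertices from $R$ must increase $d$. Otherwise the remaining set would still have $d\leq41$ and excess at least $6$, contrary to minimality. We apply this to a single vertex, to two adjacent vertices, and to a vertex with its three neighbors, and conclude that:
\begin{itemize}
\item every vertex of $R\setminus R^\circ$ has degree two in $G[R]$,
\item no two vertices of $R\setminus R^\circ$ are adjacent,
\item no vertex of $R^\circ$ has three neighbors in $R\setminus R^\circ$.
\end{itemize}
Summing the degrees in $G[R]$ over a set $Z\subseteq R$, we get
\begin{equation}\label{eq:cut}
e(Z,R\setminus Z)=|Z\cap R^\circ|-\ex(Z).
\end{equation}

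We claim that \emph{if $Z\subseteq R$ contains a long path $P$ and $\ex(Z)\leq4$, then $e(Z,R\setminus Z)\geq22$.} For $\ex(Z)\leq-2$ this is immediate from (\ref{eq:cut}). So let $\ex(Z)\in\{0,2,4\}$, in which case $G[Z]$ contains a cycle. Repeatedly deleting vertices of degree at most one from $G[Z]$ leaves a non-empty set $K$ with $\ex(K)\geq\ex(Z)$. Since $f(1+\varepsilon)\geq24+132\varepsilon$ for $\varepsilon\geq 0$, inequality (\ref{eq:moore}) shows that $|K|$ is at least $24$, $33$ or $38$, according as $\ex(Z)$ is $0$, $2$ or $4$.

Let $A=(K\cap R^\circ)\setminus V(P)$. A vertex of $K\setminus R^\circ$ has two neighbors in $K\cap R^\circ$. By the girth they are not both on $P$, so one of them is in $A$. Each vertex of $A$ has at most two neighbors in $K\setminus R^\circ$, and hence $|K|\leq20+3|A|$. Thus $|A|$ is at least $2$, $5$ or $6$, respectively. In each case $|Z\cap R^\circ|\geq20+|A|\geq22+\ex(Z)$, and the claim follows from (\ref{eq:cut}).

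To prove (b), we may assume that $Z\neq\emptyset$. We have $d(Z)+d(Z')=d(R)+2e(Z,Z')\leq83$, so one of the two sets has $d\leq41$. By the minimality of $R$, that set has excess at most $4$. By the claim it contains no long path, so it is $Z$. The inequality in (b) now follows from (\ref{eq:cut}).
\end{proof}

\section{The Main Result}
\label{sec:main}

We begin by showing that large girth does not bring the number of colors down to five.

\begin{theorem}\label{thm:lower}
Every cubic graph $G$ with a bridge satisfies $\chi'_N(G)\geq6$. Moreover, for every $g$ there is a bridgeless cubic graph $G$ of girth at least $g$ with $\chi'_N(G)\geq6$.
\end{theorem}

\begin{proof}
In a Petersen coloring, the preimage of a cycle of $P_{10}$ is an even subgraph, so it meets every edge-cut in an even number of edges. Each edge of $P_{10}$ lies on a cycle. Hence a graph with a bridge has no Petersen coloring, and Proposition \ref{prop:Jaeger} gives the first statement, which was already noted in \cite{MM}.

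For any two edges of $P_{10}$ there is a cycle that contains exactly one of them. Hence the two edges of a $2$-edge-cut have the same image in every Petersen coloring. Take a bridgeless cubic graph $G_0$ with no Petersen coloring \cite{Putman,GJMMMU}, and replace each of its edges by a $g$-link. The resulting graph $G$ is bridgeless and has girth at least $g$. A Petersen coloring of $G$ would give the same color to the two outer edges of each link, and so it would induce a Petersen coloring of $G_0$.
\end{proof}

We turn to the upper bound. Let $N$ be a matching of a cubic graph $G$, let $U$ be the set of vertices that it does not cover, and let $H=G-N$. Denote by $\ZZ$ the cycle space of $H$, whose elements are the edge-sets of the even subgraphs of $H$, and by $\ZZ^*$ its dual space. A vertex $v\notin U$ has degree two in $H$. Put $\phi_v(C)=1$ if $C\in\ZZ$ contains the two edges of $H$ at $v$, and $\phi_v(C)=0$ otherwise. Then $\phi_v\in\ZZ^*$. For $e=vw\in N$, put $\phi_e=\phi_v+\phi_w$.

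A {\bf labeling} is a map $\theta:N\to\{x,y,x+y\}$. For $v\notin U$, we write $\theta(v)$ for the label of the edge of $N$ at $v$.

\begin{lemma}\label{lem:criterion}
Suppose that $U$ is stable and that $\theta$ is a labeling with the following properties:
\begin{enumerate}[(i)]
\item no edge of $H$ joins a vertex labeled $x$ to a vertex labeled $y$;
\item the three neighbors of each $u\in U$ have different labels;
\item for every $C\in\ZZ$,
\[\sigma_\theta(C):=\sum_{e\in N}\phi_e(C)\,\theta(e)+\sum_{u\in U}\ \sum_{w:\,uw\in C}\theta(w)=0.\]
\end{enumerate}
Then $\chi'_N(G)\leq6$.
\end{lemma}

When $N$ is perfect, such a labeling is exactly a non-conflicting flow, and the lemma is known \cite{Mkrt}.

\begin{proof}
For each vertex $v$ and each edge $e$ of $H$ at $v$, we define $o(v,e)\in\mathbb{Z}_2^2$. If $v\notin U$, one of its two edges gets $0$ and the other gets $\theta(v)$. If $u\in U$, then $o(u,uw)=\theta(w)$. The sum of $o(v,vw)+o(w,vw)$ over the edges $vw$ of a cycle $C$ of $H$ is $\sigma_\theta(C)=0$. Hence there are elements $t_v\in\mathbb{Z}_2^2$ such that
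\[t_v+o(v,e)=t_w+o(w,e)\qquad\text{for every edge } e=vw \text{ of } H.\]
Let $c(e)$ be this common value. On $N$ we use two more colors: $\alpha$ for the edges labeled $x+y$, and $\beta$ for those labeled $x$ or $y$. At a vertex $v\notin U$, the two edges of $H$ have colors $t_v$ and $t_v+\theta(v)$. At a vertex $u\in U$, the colors are $t_u+x$, $t_u+y$ and $t_u+x+y$, by (ii). So $c$ is a proper $6$-edge-coloring. An edge $e=vw$ is poor or rich when the pairs $S_c(v)\setminus\{c(e)\}$ and $S_c(w)\setminus\{c(e)\}$ are equal or disjoint. We check this in three cases.

If $e\in N$, the two pairs are cosets of the subgroup $\{0,\theta(e)\}$, so they are equal or disjoint.

If $e\in E(H)$ and $v,w\notin U$, the pairs consist of $c(e)+\theta(v)$ and $c(e)+\theta(w)$, respectively, each together with one of $\alpha,\beta$. They are equal when $\theta(v)=\theta(w)$. Otherwise, by (i), exactly one of the two labels is $x+y$, and the pairs are disjoint.

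If $v\in U$, then $c(e)=t_v+\theta(w)$. The pair at $w$ consists of $t_v$ and one of $\alpha,\beta$, and none of these three colors appears at $v$. So the pairs are disjoint.
\end{proof}

For highly connected graphs a perfect matching is enough.

\begin{theorem}\label{thm:cyclic}
Let $G$ be a cyclically $20$-edge-connected cubic graph. Then every perfect matching of $G$ carries a non-conflicting flow, and $\chi'_N(G)\leq6$.
\end{theorem}

\begin{proof}
The graph is bridgeless, so it has a perfect matching. Let $N$ be any one of them, and let $L$ be the span of the vectors $\phi_e$, $e\in N$. Let $W$ be a subspace of $L$ with $p=\dim(L/W)\geq1$. Partition the vertices $v$ into classes according to the coset $\phi_v+W$. There are at least $p+1$ classes, since the differences of these cosets span $L/W$. Each class is a union of cycles of the $2$-factor $H$, so at least $20$ edges of $N$ leave it. Hence at least $10(p+1)$ edges $e\in N$ satisfy $\phi_e\notin W$.

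Apply Lemma \ref{lem:twosets} with $E_x=E_y=N$ and $\lambda_x=\lambda_y=\lambda$, where $\lambda=\sum_{e\in N}\phi_e$. Label $J_x$ with $x$, $J_y$ with $y$, and the rest of $N$ with $x+y$. Then (i) holds, and $\sigma_\theta(C)=\lambda(C)(x+y)+\lambda(C)y+\lambda(C)x=0$. So Lemma \ref{lem:criterion} applies.
\end{proof}

Jaeger and Swart \cite{JS} conjectured that these graphs are even $3$-edge-colorable. For our purposes, the point is that the proof above breaks down only at small edge-cuts contained in the matching. We now describe the operation that deals with them.

Let $G$ be a cubic graph of girth at least $24$ with a perfect matching $M$, and let $F=G-M$. Orient each cycle of $F$. For a vertex $v$, let $v^+$ and $v^-$ be its successor and predecessor in $F$, and let $v^*$ be its partner in $M$. These three maps are permutations of $V(G)$. We compose them from left to right, so that $v^{+*}=(v^+)^*$.

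The {\bf site} at a vertex $v$ is the path $Q=q_1q_2q_3q_4$, where
\[q_1=v^*,\qquad q_2=v,\qquad q_3=v^+,\qquad q_4=v^{+*}.\]
It is an induced path, and we also write $Q$ for its vertex set. We are going to remove $q_1q_2$ and $q_3q_4$ from the matching, add $q_2q_3$, and prescribe five labels as in Figure \ref{fig:site}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.95,dot/.style={circle,fill=black,inner sep=0pt,minimum width=4pt}]
\node[dot,label=below:$q_2$] (q2) at (-1,0) {};
\node[dot,label=below:$q_3$] (q3) at (1,0) {};
\node[dot,label=below:$q_2^-$] (q2m) at (-3,0) {};
\node[dot,label=below:$q_3^+$] (q3p) at (3,0) {};
\node[dot,label=above:$q_1$] (q1) at (-3,1.7) {};
\node[dot,label=below:$q_1^-$] (q1m) at (-4.6,1.7) {};
\node[dot,label=below:$q_1^+$] (q1p) at (-1.4,1.7) {};
\node[dot,label=above:$q_4$] (q4) at (3,1.7) {};
\node[dot,label=below:$q_4^-$] (q4m) at (1.4,1.7) {};
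\node[dot,label=below:$q_4^+$] (q4p) at (4.6,1.7) {};
\draw[thick] (-4,0)--(q2m)--(q2)--(q1);
\draw[thick] (4,0)--(q3p)--(q3)--(q4);
\draw[thick] (-5.4,1.7)--(q1m)--(q1)--(q1p)--(-0.6,1.7);
\draw[thick] (0.6,1.7)--(q4m)--(q4)--(q4p)--(5.4,1.7);
\draw[dashed] (q2)--node[above]{$x$}(q3);
\draw[dashed] (q1m)--(-4.6,2.7) node[above]{$x+y$};
\draw[dashed] (q1p)--(-1.4,2.7) node[above]{$y$};
\draw[dashed] (q4m)--(1.4,2.7) node[above]{$x+y$};
\draw[dashed] (q4p)--(4.6,2.7) node[above]{$y$};
\draw[dashed] (q2m)--(-3,0.7);
\draw[dashed] (q3p)--(3,0.7);
\end{tikzpicture}
\end{center}
\caption{A site after the change of matching. The dashed edges belong to the new matching $N$, which misses $q_1$ and $q_4$.}\label{fig:site}
\end{figure}

Deleting $Q$ from $F$ leaves some cycles and three paths, which start at $q_1^+$, $q_3^+$ and $q_4^+$ and end at $q_1^-$, $q_2^-$ and $q_4^-$ in some order. We call these paths the {\bf arcs} of the site. An arc forms a cycle together with a subpath of $Q$, so it has at least $20$ vertices. Put
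\begin{align*}
B_x&=\{q_j^+,\ q_j^-,\ q_j^{++},\ q_j^{+*+},\ q_j^{+*-}\ :\ j\in\{1,4\}\},\\
B_y&=\{q_1^+,\ q_1^-,\ q_4^+,\ q_4^-,\ q_2^-,\ q_3^+\}.
\end{align*}
The edges of $M$ at the vertices of $B_x$ are {\bf $x$-blocked}, and those at the vertices of $B_y$ are {\bf $y$-blocked}. For each of the twelve vertices $w\in B_x\cup B_y$, the {\bf window} of $w$ consists of $w^*$, the four vertices that precede $w^*$ in $F$, and the five that follow it.

\begin{remark}\label{rem:windows}
The vertices of $Q$, of $B_x\cup B_y$ and of the windows are reached from $q_2$ or $q_3$ by non-backtracking walks of length at most $10$ that do not begin with the edge $q_2q_3$. By the girth, different walks of this kind have different ends. Hence the windows are twelve disjoint sets of size $10$ that avoid $Q$, and each lies in one component of $F-Q$. Moreover, the twelve blocked edges are distinct, each of their ends lies on an arc or in a window, and each window meets at most three of them.
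\end{remark}

The {\bf support} of the site consists of $Q$, the vertices $q_1^-,q_2^-,q_4^-$, the first $20$ vertices of each arc, and the windows. It induces a connected subgraph, and it contains all neighbors of $Q$ and all ends of blocked edges. It consists of the images of $v$ under $4+3+60+120=187$ permutations of $V(G)$ that do not depend on $v$.

Call a non-empty set $S\subseteq V(G)$ {\bf weak} if it is a union of vertex sets of cycles of $F$ and $d(S)\leq19$.

\begin{lemma}\label{lem:site}
Every weak set $S$ contains the support of a site $Q$ with the following property. Let $Y$ be a union of vertex sets of components of $F[S]-Q$, and let $m(Y)$ be the number of edges of $M$ between $Y$ and $S\setminus Y$.
\begin{enumerate}[(a)]
\item If $Y$ contains exactly one or exactly two arcs, then $m(Y)\geq20$.
\item If $Y$ contains all three arcs, and $b$ of the $x$-blocked edges have an end outside $Y$, then $m(Y)\geq2b$. The same holds for the $y$-blocked edges.
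\end{enumerate}
\end{lemma}

\begin{proof}
Take $R\subseteq S$ from Lemma \ref{lem:core}. At most $187\cdot41=7667$ vertices $v$ have a site whose support meets $R\setminus R^\circ$. Since $|R|>7750$, some $v\in R$ is not among them. The support of its site is connected and contains $v$, so it lies in $R^\circ$. In particular, each arc contains a long path. Put $\overline Y=S\setminus(Y\cup Q)$. No edge of $M$ leaves $Q$, and so $m(\overline Y)=m(Y)$.

(a) Exchanging $Y$ and $\overline Y$ if necessary, assume that $Y$ contains exactly one arc. Both $Z=Y\cap R$ and $Z'=R\setminus Z$ contain a long path, so $e(Z,Z')\geq22$ by Lemma \ref{lem:core}(b). Only two edges of $F$ leave $Y$, namely those at the ends of its arc. Hence $m(Y)\geq20$.

(b) Let $s$ be the number of windows contained in $\overline Y$. By Remark \ref{rem:windows}, we have $b\leq3s$, and clearly $b\leq10$. So we may assume that $s\geq1$ and $m(Y)\leq19$. Put $Z=\overline Y\cap R$ and $Z'=R\setminus Z$. No edge of $F$ leaves $\overline Y$, so $e(Z,Z')\leq m(Y)\leq 19$. Since $Z'$ contains a long path, Lemma \ref{lem:core}(b) gives
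\[m(Y)\geq e(Z,Z')\geq10s-4\geq6s\geq2b.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:matching}
If a cubic graph $G$ of girth at least $24$ has a perfect matching, then $\chi'_N(G)\leq6$.
\end{theorem}

\begin{proof}
Let $M$ and $F$ be as above, and let $S_1,\dots,S_k$ be the inclusion-minimal weak sets. They are pairwise disjoint. Indeed, if two of them, $S$ and $S'$, intersected, then $S\setminus S'$ and $S'\setminus S$ would be non-empty unions of cycles of $F$ that are not weak. This would give
\[40\leq d(S\setminus S')+d(S'\setminus S)\leq d(S)+d(S')\leq38.\]

In each $S_i$ choose a site $Q_i$ by Lemma \ref{lem:site}. Obtain $N$ from $M$ by removing $q_1q_2$ and $q_3q_4$ and adding $q_2q_3$ at every site. The set $U$ consists of the vertices $q_1$ and $q_4$ of the sites, and it is stable. We use $H$, $\ZZ$ and $\phi$ as in Lemma \ref{lem:criterion}.

Put $V'=V(G)\setminus\bigcup_iQ_i$, and let $M'=M\cap N$, which is a perfect matching of $G[V']$. Let $E_x$ be the set of edges of $M'$ that are not $x$-blocked by any site, and define $E_y$ in the same way. We need three facts about the vectors $\phi_v$.
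\begin{enumerate}[(1)]
\item They are constant on each component of $F[V']$, since such a component is a connected subgraph of $H$ whose vertices have degree two in $H$.
\item The vectors $\phi_v$ with $v\in V'$ span $\ZZ^*$. Indeed, $H-V'$ is a matching, so every non-empty $C\in\ZZ$ passes through a vertex of $V'$.
\item At every site, $\phi_{q_1^+}+\phi_{q_1^-}+\phi_{q_2^-}=0$. Indeed, every $C\in\ZZ$ has even degree at $q_1$, and $\phi_{q_2}=\phi_{q_2^-}$.
\end{enumerate}

We verify the hypothesis of Lemma \ref{lem:twosets} with $L=\ZZ^*$. We do this for $E_x$; the argument for $E_y$ is identical. Let $W$ be a subspace of $\ZZ^*$, and let $p=\dim(\ZZ^*/W)$. Partition $V'$ into classes according to the value $\phi_v+W\in\ZZ^*/W$. By (1), each class is a union of components of $F[V']$. Call an edge $e\in M'$ \emph{crossing} if its ends lie in different classes, that is, if $\phi_e\notin W$. Let $m$ be the number of crossing edges, and let $b_i\leq10$ be the number of them that are $x$-blocked by $Q_i$.

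Let $c_i\in\{1,2,3\}$ be the number of classes that contain an arc of $Q_i$, and let $c_0$ be the number of classes that contain no arc of any site. The three vertices in (3) lie on arcs. Hence the $c_i$ values taken on the arcs of $Q_i$ include either zero or three distinct vectors with sum zero. So they span a space of dimension at most $c_i-1$, and (2) gives
\begin{equation}\label{eq:dim}
p\leq c_0+\sum_{i=1}^k(c_i-1).
\end{equation}

There are $2m$ pairs $(Y,e)$ in which $Y$ is a class and $e$ is a crossing edge with an end in $Y$. We count some of them.

First, let $Y$ be a class that contains no arc. It is a union of cycles of $F$. It contains no $S_i$, since it avoids $Q_i$, and so it is not weak. Thus at least $20$ edges leave $Y$, and all of them are crossing edges. These classes give at least $20c_0$ pairs.

Next, fix $i$ and consider the pairs in which $Y$ contains an arc of $Q_i$ and both ends of $e$ are in $S_i$. We apply Lemma \ref{lem:site} to the sets $Y\cap S_i$. If $c_i\geq2$, part (a) gives at least $20c_i$ pairs. If $c_i=1$, part (b) gives at least $2b_i$ pairs. In both cases there are at least $20(c_i-1)+2b_i$ of them.

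The sets $S_i$ are disjoint, so no pair has been counted twice. By (\ref{eq:dim}),
\[2m\geq20c_0+\sum_{i=1}^k\big(20(c_i-1)+2b_i\big)\geq20p+2\sum_{i=1}^kb_i.\]
Hence $E_x$ contains $m-\sum_ib_i\geq10p$ crossing edges, as required.

It remains to construct the labeling. Define $\theta_0$ by giving, at every site, the label $x$ to $q_2q_3$ and the label $y$ to the edges of $M$ at $q_1^+$ and $q_4^+$. All other edges of $N$ get $x+y$. Then $\theta_0$ satisfies (ii). The map $\sigma_{\theta_0}:\ZZ\to\mathbb{Z}_2^2$ is linear, so there are $\lambda_x,\lambda_y\in\ZZ^*$ with
\[\sigma_{\theta_0}(C)=\lambda_x(C)\,y+\lambda_y(C)\,x\qquad\text{for all }C\in\ZZ.\]
Take $J_x\subseteq E_x$ and $J_y\subseteq E_y$ from Lemma \ref{lem:twosets}. Their edges have label $x+y$ in $\theta_0$. Obtain $\theta$ by relabeling $J_x$ with $x$ and $J_y$ with $y$.

No edge of $J_x\cup J_y$ covers a neighbor of $U$. Hence (ii) still holds, and the second sum in the definition of $\sigma$ is unchanged. The first sum changes by $\lambda_x(C)y+\lambda_y(C)x$, so $\theta$ satisfies (iii).

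Finally, we check (i). By Lemma \ref{lem:twosets}, no edge joins an end of an edge of $J_x$ to an end of an edge of $J_y$. The other vertices labeled $x$ are the vertices $q_2$ and $q_3$ of the sites. Their neighbors in $H-U$ are $q_2^-$ and $q_3^+$, which lie on $y$-blocked edges and keep a label other than $y$. The other vertices labeled $y$ are $q_j^+$ and $q_j^{+*}$, for $j\in\{1,4\}$. Their neighbors in $H-U$ are $q_j^{++}$, $q_j^{+*+}$ and $q_j^{+*-}$, which lie on $x$-blocked edges and keep a label other than $x$. So (i) holds, and Lemma \ref{lem:criterion} completes the proof.
\end{proof}

We can now prove the main theorem. As in \cite{MM}, the pieces separated by bridges are colored one at a time.

\begin{theorem}\label{thm:main}
Every cubic graph $G$ of girth at least $24$ satisfies $\chi'_N(G)\leq6$.
\end{theorem}

\begin{proof}
We may assume that $G$ is connected. Let $B$ be a component of the graph obtained by deleting all bridges of $G$. We claim that the edges of $G$ incident with $B$ have a proper coloring with at most six colors in which every edge of $B$ is poor or rich.

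This is clear if $B$ is a single vertex. Otherwise $B$ is $2$-edge-connected. Let $w_1,\dots,w_t$ be its vertices of degree two. If $t=0$, put $G'=B$. If $t\geq1$, take a second copy of $B$, with corresponding vertices $w'_1,\dots,w'_t$. Obtain $G'$ by adding the edge $w_1w'_1$ if $t=1$, and by joining each $w_i$ to $w'_i$ with a $24$-link if $t\geq2$. By Remark \ref{rem:link}, the cubic graph $G'$ has girth at least $24$ and at most one bridge. Theorems \ref{thm:Petersen} and \ref{thm:matching} give a normal $6$-edge-coloring of $G'$. Its restriction to the edges incident with $B$ proves the claim.

The components $B$ and the bridges form a tree. Root this tree and treat the components from the root outwards. In each new component, permute the six colors so that the bridge to its parent has the same color on both sides and the same three colors appear at its two ends. Then every bridge is poor, and we obtain a normal $6$-edge-coloring of $G$.
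\end{proof}

Together with Theorem \ref{thm:lower}, this gives the exact value in the presence of a bridge, and it shows that the bound is attained by bridgeless graphs too.

\begin{corollary}
Every cubic graph $G$ of girth at least $24$ with a bridge satisfies $\chi'_N(G)=6$. There are also bridgeless cubic graphs $G$ of arbitrarily large girth with $\chi'_N(G)=6$.
\end{corollary}

For an arbitrary cubic graph, the defect of a $6$-edge-coloring can be confined to any set of edges that meets the short cycles, and to the edges adjacent to that set.

\begin{corollary}
Let $A$ be a set of edges of a cubic graph $G$ that meets every cycle of length less than $24$. Then $G$ has a $6$-edge-coloring in which every edge that is neither in $A$ nor adjacent to an edge of $A$ is poor or rich.
\end{corollary}

\begin{proof}
Replace each edge of $A$ by a $24$-link and apply Theorem \ref{thm:main}. Keep the colors of the edges of $G-A$. The edges of $A$ can then be colored greedily, since each is adjacent to only four edges.
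\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} R. Aharoni, E. Berger, The intersection of a matroid and a simplicial complex, Trans. Amer. Math. Soc. 358 (2006), 4895--4917.

\bibitem{AHL} N. Alon, S. Hoory, N. Linial, The Moore bound for irregular graphs, Graphs Combin. 18 (2002), 53--57.

\bibitem{ErdosSachs} P. Erd\H{o}s, H. Sachs, Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe 12 (1963), 251--257.

\bibitem{FLSS} I. Fabrici, B. Lu\v{z}ar, R. Sot\'ak, D. \v{S}vecov\'a, Normal $6$-edge-colorings of cubic graphs with oddness $2$, arXiv:2508.20565 (2025).

\bibitem{GJMMMU} J. Goedgebeur, J. Jooken, E. M\'a\v{c}ajov\'a, D. Mattiolo, G. Mazzuoccolo, N. Ulyanov, Disproving the Petersen Coloring Conjecture: theoretical analysis and an infinite family of counterexamples, arXiv:2608.10028 (2026).

\bibitem{Haxell} P. E. Haxell, A condition for matchability in hypergraphs, Graphs Combin. 11 (1995), 245--248.

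\bibitem{Jaeger1985} F. Jaeger, On five-edge-colorings of cubic graphs and nowhere-zero flow problems, Ars Combin. 20-B (1985), 229--244.

\bibitem{JS} F. Jaeger, T. Swart, Conjecture 1, in: Combinatorics 79, Ann. Discrete Math. 9 (1980), 305.

\bibitem{JinKang} L. Jin, Y. Kang, Partially normal $5$-edge-colorings of cubic graphs, arXiv:1911.06759 (2019).

\bibitem{Kochol} M. Kochol, Snarks without small cycles, J. Combin. Theory Ser. B 67 (1996), 34--47.

\bibitem{MM} G. Mazzuoccolo, V. Mkrtchyan, Normal edge-colorings of cubic graphs, J. Graph Theory 94 (2020), 75--91; arXiv:1804.09449.

\bibitem{MM6} G. Mazzuoccolo, V. Mkrtchyan, Normal $6$-edge-colorings of some bridgeless cubic graphs, Discrete Appl. Math. 277 (2020), 252--262.

\bibitem{Mkrt} V. Mkrtchyan, Non-conflicting no-where zero $Z_2\times Z_2$ flows in cubic graphs, arXiv:2410.04389 (2024).

\bibitem{Petersen} J. Petersen, Die Theorie der regul\"aren Graphs, Acta Math. 15 (1891), 193--220.

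\bibitem{Putman} B. Putman, A 112-vertex counterexample to the Petersen Coloring Conjecture, arXiv:2608.10012 (2026).

\end{thebibliography}

\section*{Appendix}

Here we examine how far the hypothesis of Theorem \ref{thm:main} could be relaxed. The graphs with $\chi'_N=7$ given in \cite{MM} contain triangles, and bipartite cubic graphs are $3$-edge-colorable. One might therefore hope that it is enough to forbid triangles, or at least all short odd cycles. This is not the case.

\begin{proposition}
For every $k\geq1$ there is a cubic graph $G$ of girth $4$, with no odd cycle of length less than $4k+1$, such that $\chi'_N(G)=7$.
\end{proposition}

\begin{proof}
Let $T$ be $K_{3,3}$ with one edge removed. It consists of a cycle $w_1w_2w_3w_4$, a vertex $a$ adjacent to $w_1$ and $w_3$, and a vertex $b$ adjacent to $w_2$ and $w_4$. Suppose that $T$ is an induced subgraph of a cubic graph with a normal $6$-edge-coloring $c$. Let $s$ and $t$ be the colors of the edges that leave $T$ at $a$ and $b$, and let $p_i$ be the color of the edge from $w_i$ to $\{a,b\}$. We show that $s=t$.

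\medskip
Case 1: two opposite edges of the cycle have the same color. By symmetry, let $c(w_1w_2)=1$, $c(w_2w_3)=c(w_4w_1)=2$ and $p_1=3$. The edges $w_1w_2$ and $w_3w_4$ are poor, so $p_2=3$ and $p_3=p_4=p$ for some $p\neq3$. Put $m=c(w_3w_4)$. If $w_2w_3$ is poor, then $p=1$. In this case $aw_1$ and $bw_2$ are poor, and $s=t=2$. If $w_2w_3$ is rich, then $1,2,3,m,p$ are distinct, and the four edges of $T$ at $a$ and $b$ are rich. In this case both $s$ and $t$ must be the sixth color.

\medskip
Case 2: the cycle has four different colors. If all its edges were rich, then $p_1,p_2,p_3,p_4$ would alternate between the two remaining colors, which is impossible since $p_1\neq p_3$. So, by symmetry, $w_1w_2$ is poor. Then $p_1=c(w_2w_3)$ and $p_2=c(w_4w_1)$. Hence $aw_3$ and $bw_4$ are poor, and $s=c(w_3w_4)=t$.

\medskip
Now take $k$ copies of $T$, with special vertices $a_i$ and $b_i$. Add the edges $b_ia_{i+1}$ for $i<k$, and a new vertex $w$ adjacent to $a_1$ and $b_k$. Let $G$ consist of two copies of this graph and an edge between the two copies of $w$. In a normal $6$-edge-coloring of $G$, the adjacent edges $wa_1$ and $wb_k$ would have the same color. So $\chi'_N(G)=7$, by Theorem \ref{thm:seven}. An odd cycle of $G$ has to pass through a copy of $w$ and through $k$ copies of $T$, so its length is at least $4k+1$.
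\end{proof}

Thus the least integer $g$ for which all cubic graphs of girth at least $g$ have a normal $6$-edge-coloring satisfies $5\leq g\leq24$. We leave its exact value open.

\end{document}
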